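\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gm}{\boldsymbol\gamma}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\essup}{\operatorname*{ess\,sup}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[A short proof of nonlocal Harnack estimates]{A short proof of Harnack estimates for\\ nonlocal drift-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Liao's Harnack inequality for nonlocal diffusion equations with measurable coefficients and a divergence-free drift. A single $L^1$--$L^\infty$ estimate yields both the upper and the lower bound. It is obtained from one cutoff function and a differential inequality for level sets. The resulting Harnack inequality has no waiting time.
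\end{abstract}

\maketitle

\section{Introduction}

Fix $s\in(0,1)$ and a cylinder $E_T=E\times(0,T]$ over a bounded open subset $E$ of $\rn$. We study the equation
\begin{equation}\label{Eq:pde}
\partial_t u+{\rm p.v.}\int_{\rn}a(x,y,t)\frac{u(x,t)-u(y,t)}{|x-y|^{N+2s}}\dd y+b\cdot\nabla u=0,
\qquad \operatorname{div}b=0\quad\text{in }E_T.
\end{equation}
Here $a$ is measurable, $a(x,y,t)=a(y,x,t)$, and $0<C_o\le a\le C_1$. The drift satisfies either the scale-invariant condition
\begin{equation}\label{Eq:b:1}
\essup_{0<t<T}\Big(\frac1{|K_R|}\int_{K_R(x_o)}|b(x,t)|^{\frac Ns}\dd x\Big)^{\frac sN}\le C_2R^{1-2s}
\quad\text{for all balls }K_R(x_o)\subset E,
\end{equation}
or, in the dimensionless statements, where $E=K_2$, only
\begin{equation}\label{Eq:b:2}
\|b\|_{L^\infty(0,T;L^{N/s}(K_2))}\le C_3.
\end{equation}
Solutions are defined in \S~\ref{S:notion}, and $u\ge0$ always refers to all of $\rn\times(0,T]$. We write
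\[
\omega(x):=\frac1{1+|x|^{N+2s}}.
\]

Harnack's inequality for \eqref{Eq:pde} is the main result of Liao \cite{Liao}. Our purpose is to give a simpler proof of it under the same hypotheses; see Theorem~\ref{Thm:HI}. The parabolic weak Harnack estimates of \cite{Liao} are recovered along the way. Apart from basic facts about Sobolev functions, the only result we quote is the fractional Sobolev inequality.

\subsection{Weak Harnack estimates}
The first theorem bounds a super-solution from below by its weighted mass at all earlier times.

\begin{theorem}\label{Thm:WH}
Under \eqref{Eq:b:2}, every local weak super-solution $u\ge0$ of \eqref{Eq:pde} in $K_2\times(0,T]$ satisfies
\[
\int_0^t\int_{\rn}u\,\omega\dd x\dd\tau\le\gm\essinf_{K_1}u(\cdot,t)\qquad\text{for all }t\in(0,T],
\]
where $\gm$ depends only on $\{s,N,C_o,C_1,C_3\}$ and $T$.
\end{theorem}

\noindent This contains \cite[Theorems~1.2--1.4]{Liao}, as we check in \S~\ref{S:discussion}. For $b=0$ and with a waiting time, the local part of the integral was estimated by Felsinger \& Kassmann \cite{FK}, and the tail by Kassmann \& Weidner \cite{KW}.

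The second theorem starts from a single time level.

\begin{theorem}\label{Thm:slice}
In the setting of Theorem~\ref{Thm:WH}, and with the same dependence of $\gm$,
\[
\Big(\int_{K_1}\sqrt{u(x,t_1)}\dd x\Big)^2\le\frac{\gm}{t-t_1}\essinf_{K_1}u(\cdot,t)\qquad\text{for }0<t_1<t\le T.
\]
\end{theorem}

\noindent This gives \cite[Theorem~1.1]{Liao} with the exponent $\frac12$ in place of an unspecified small one. When $b=0$, the exponent $1$ is reached in \cite{LW}. Theorem~\ref{Thm:slice} is not needed for Harnack's inequality.

\subsection{Local boundedness}
The same weighted mass bounds a sub-solution from above.

\begin{theorem}\label{Thm:bd}
Under \eqref{Eq:b:2}, every local weak sub-solution $u$ of \eqref{Eq:pde} in $K_2\times(0,T]$ satisfies
\[
\essup_{K_1}u(\cdot,t)\le\frac{\gm}{\min\{1,t-t_1\}^{\beta}}\int_{t_1}^t\int_{\rn}u_+\,\omega\dd x\dd\tau
\qquad\text{for }0\le t_1<t\le T,
\]
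where $\gm$ depends only on $\{s,N,C_o,C_1,C_3\}$ and $\beta$ only on $\{s,N\}$.
\end{theorem}

\noindent This contains \cite[Theorem~1.6]{Liao}. A bound with a tail that is merely integrable in time was first proved in \cite{KW}, for $b=0$.

\subsection{Harnack's estimates}
The main theorem follows from Theorems~\ref{Thm:WH} and~\ref{Thm:bd}.

\begin{theorem}\label{Thm:HI}
Assume \eqref{Eq:b:1}, and let $u\ge0$ be a local weak solution of \eqref{Eq:pde} in $E_T$. If $K_{2\varrho}(x_o)\times(t_o-2\varrho^{2s},t_o+4\varrho^{2s}]\subset E_T$, then
\[
\essup_{K_\varrho(x_o)\times(t_o-\varrho^{2s},\,t_o)}u\le\gm\essinf_{K_\varrho(x_o)\times(t_o,\,t_o+4\varrho^{2s})}u,
\]
where $\gm$ depends only on $\{s,N,C_o,C_1,C_2\}$.
\end{theorem}

\noindent In \cite[Theorem~1.7]{Liao} the infimum is taken over the shorter interval $(t_o+3\varrho^{2s},t_o+4\varrho^{2s})$, and the larger cylinder $K_{4\varrho}(x_o)\times(t_o-4\varrho^{2s},t_o+4\varrho^{2s}]$ must lie in $E_T$. That theorem is therefore included in Theorem~\ref{Thm:HI}. Its dimensionless form, \cite[Theorem~1.8]{Liao}, is included in the next statement.

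\begin{theorem}\label{Thm:HI:2}
Under \eqref{Eq:b:2}, every local weak solution $u\ge0$ of \eqref{Eq:pde} in $K_2\times(0,T]$ satisfies
\[
\gm^{-1}\essup_{K_1}u(\cdot,t)\le\int_0^t\int_{\rn}u\,\omega\dd x\dd\tau\le\gm\essinf_{K_1}u(\cdot,t)\qquad\text{for }1\le t\le T,
\]
where $\gm$ depends only on $\{s,N,C_o,C_1,C_3\}$ and $T$.
\end{theorem}

\noindent For $b=0$, the removal of the waiting time and two-sided bounds of this type are due to Prasad \cite{Prasad} and to Cassanello, De Filippis \& Stanko \cite{CDS}. In general the two time intervals in Theorem~\ref{Thm:HI} cannot overlap; see \cite{LW,CDS}.

\subsection{Technical innovation}
The variational proofs known to us obtain the upper and the lower bound by separate arguments. In \cite{Liao}, the lower bound uses two DeGiorgi-type lemmata, propagation of measure, measure shrinking and expansion of positivity. The upper bound uses another DeGiorgi iteration, which ends with an $L^2$ norm. A further iteration then lowers the exponent and absorbs part of the tail. See \cite{CN} for a treatment of nonlocal parabolic DeGiorgi classes.

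Closest to the present work are \cite{Prasad,CDS}, which concern nonlinear equations without drift and also cover the linear case. The main argument of \cite{Prasad} takes local boundedness, a modulus of continuity and a DeGiorgi lemma as inputs. It compares $u$ with a barrier built from an auxiliary Dirichlet problem. In \cite{CDS}, following an approach credited there to Liao, the lower bound comes from a DeGiorgi iteration whose levels move with the tail. The upper bound relies on a separate $L^\infty$ estimate.

Our proof rests on two observations. The first is that it pays to truncate $z=\zeta^\beta u_+$, where $\zeta$ is one fixed cutoff function and $\beta$ is large. The long jumps are then controlled by $\int u_+\omega\dd x$ up to the edge of the support of $\zeta$, so one moving level cancels all of them. The remaining errors, including the drift, are controlled by $z^2/\zeta^2$. Since $\zeta^{-\beta}<u$ on $\{z>1\}$, an $L^1$ bound for $u$ is an $L^\beta$ bound for $1/\zeta$ on this set, and H\"older's inequality absorbs the errors. This gives the $L^1$--$L^\infty$ estimate directly, with no sequence of cylinders and no intermediate $L^2$--$L^\infty$ estimate.

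The second observation is that this estimate, for a function $v$, tolerates a source term of size $\int v_-\omega\dd x$. It therefore applies to $v=\ell(t)-u$, where $\ell$ solves a linear ordinary differential equation, and gives the weak Harnack estimate as well.

Several ingredients are borrowed. Cancelling the tail by a moving level is due to \cite{KW}. Multiplying by a high power of a cutoff is familiar from non-divergence equations \cite[Theorem~9.20]{GT}. The differential inequality for level sets is a continuous form of DeGiorgi's iteration and goes back to \cite[Chapter~2, Lemma~5.1]{LU}; see \cite{APT} for a continuous iteration in a nonlocal elliptic problem. The favourable interaction of $v_+$ with $v_-$ was used in \cite{CCV} and is central in \cite{Liao}. Barriers driven by an ordinary differential equation appear in Silvestre \cite{Silvestre}, and variational versions are in \cite{Prasad,CDS}. The testing function in \S~\ref{S:slice} is Moser's; cf.~\cite{FK}.

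\subsection{Definitions and notation}\label{S:notion}

\subsubsection{Notion of solution}
We use the notion of \cite{Liao}. With the time variable suppressed, put
\[
\EE(v,\varphi):=\frac12\iint_{\rn\times\rn}a(x,y,t)\frac{(v(x)-v(y))(\varphi(x)-\varphi(y))}{|x-y|^{N+2s}}\dd x\dd y.
\]

\begin{definition}
Let $u$ be measurable on $\rn\times(0,T]$, with
\[
u\in C_{\loc}\big((0,T];L^2_{\loc}(E)\big)\cap L^2_{\loc}\big((0,T];W^{1,2}_{\loc}(E)\big),\qquad u\omega\in L^1_{\loc}\big((0,T];L^1(\rn)\big).
\]
We call $u$ a local weak sub-solution of \eqref{Eq:pde} if
\[
\int_\Omega u\varphi\dd x\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\int_\Omega u(\partial_t\varphi+b\cdot\nabla\varphi)\dd x\dd t+\int_{t_1}^{t_2}\EE(u,\varphi)\dd t\le0
\]
for all open $\Omega\Subset E$, all $[t_1,t_2]\subset(0,T]$ and all non-negative $\varphi$ in $W^{1,2}(t_1,t_2;L^2(\Omega))\cap L^2(t_1,t_2;W_o^{1,2}(\Omega))$. It is a super-solution if $-u$ is a sub-solution, and a solution if it is both.
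\end{definition}

\subsubsection{Notation}
The open ball of radius $\varrho$ about $x_o$ is $K_\varrho(x_o)$, and $K_\varrho=K_\varrho(0)$. Spatial integrals without a domain are over $\rn$. We set $v_\pm=\max\{\pm v,0\}$ and
\[
[w]_s^2:=\iint\frac{|w(x)-w(y)|^2}{|x-y|^{N+2s}}\dd x\dd y,\qquad \zeta_o(x):=\min\big\{1,(\tfrac32-|x|)_+\big\}.
\]
Note that $\zeta_o\ge\frac12$ in $K_1$. The \emph{data} are $\{s,N,C_o,C_1,C_3\}$. Unless stated otherwise, $\gm$ is a constant that depends only on the data and may change from line to line.

\subsection{Organization}
We prove one energy estimate in Section~\ref{S:energy} and turn it into a pointwise bound in Section~\ref{S:prelim}. The weak Harnack estimates are deduced in Section~\ref{S:WH}, and the remaining theorems in Section~\ref{S:HI}. Until \S~\ref{S:HI-proof} we take $E=K_2$ and assume \eqref{Eq:b:2}.

\section{Energy estimates}\label{S:energy}

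\subsection{The setting}\label{S:setting}
Let $\sigma=s$ if $2s<N$, and $\sigma=\frac14$ otherwise. Define
\[
p=\frac{2N}{N-2\sigma},\qquad q=\frac N\sigma,\qquad r=2+\frac{4\sigma}N,\qquad\beta=\frac{N+2}\sigma.
\]
Then $\frac1p+\frac1q=\frac12$, $\beta>N+2s$, and
\begin{equation}\label{Eq:theta}
\theta:=\frac12-\frac1r-\frac1\beta=\frac{\sigma}{N+2\sigma}-\frac{\sigma}{N+2}>0.
\end{equation}
The fractional Sobolev inequality \cite[Theorem~6.5]{DPV} states that $\|w\|_{L^p(\rn)}\le\gm[w]_\sigma$ for measurable $w$ with compact support. Consequently
\begin{equation}\label{Eq:sob}
\|w\|_{L^p(\rn)}\le\gm[w]_s\quad\text{if $w=0$ outside $K_2$},\qquad\|b(\cdot,t)\|_{L^q(K_2)}\le\gm\quad\text{for a.e. }t.
\end{equation}
Only the case $N=1\le2s$ needs a comment. There $b(\cdot,t)$ is constant in $K_2$, being divergence-free. Also $[w]_\sigma\le\gm[w]_s$, because the kernels can be compared for $|x-y|\le4$, while the other pairs contribute a positive constant times $\|w\|_{L^2}^2$ to either squared seminorm.

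If $\psi_1,\psi_2\in W^{1,2}(K_{7/4})\subset L^p(K_{7/4})$ and one of them vanishes outside $K_{3/2}$, then $\psi_1\psi_2\in W^{1,q'}_o(K_{7/4})$. Hence, by density,
\begin{equation}\label{Eq:div}
\int b\cdot\nabla(\psi_1\psi_2)\dd x=0.
\end{equation}

Let $v\in C([t_1,t_2];L^2(K_{7/4}))\cap L^2(t_1,t_2;W^{1,2}(K_{7/4}))$, with $v\omega\in L^1(\rn\times(t_1,t_2))$, and let $f\in L^1(t_1,t_2)$. We write $\LL v\le f$ if
\begin{equation}\label{Eq:weak}
\int v\psi\dd x\Big|_{\tau_1}^{\tau_2}+\int_{\tau_1}^{\tau_2}\Big[\EE(v,\psi)+\int\psi\,(b\cdot\nabla v-f)\dd x\Big]\dd t\le0
\end{equation}
for all $[\tau_1,\tau_2]\subset[t_1,t_2]$ and all non-negative $\psi\in W^{1,2}(\rn)$ that vanish outside $K_{3/2}$. By \eqref{Eq:div}, on any $[t_1,t_2]\subset(0,T]$ a sub-solution satisfies $\LL u\le0$. A super-solution satisfies $\LL(\ell-u)\le\ell'$ for every absolutely continuous $\ell=\ell(t)$.

We shall use two testing functions of the form $\varphi=H(x,t,v)$. Both are justified by the Steklov averages $v_h(t)=\frac1h\int_t^{t+h}v\dd\tau$, as follows. Apply \eqref{Eq:weak} on $[t,t+h]$ with $\psi=\varphi_h(\cdot,t):=H(\cdot,t,v_h(\cdot,t))$, divide by $h$, and integrate over $t\in(t_1,t')$, where $t'<t_2$. The first term becomes $\iint\varphi_h\partial_tv_h$, to which the ordinary chain rule applies. The bracket in \eqref{Eq:weak} is linear in $\psi$, and its absolute value is at most
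\[
\gm\|v(\cdot,t)\|_{W^{1,2}(K_{7/4})}\|\psi\|_{W^{1,2}}+\gm\Big(|f(t)|+\int|v(x,t)|\,\omega\dd x\Big)\|\psi\|_{L^2}.
\]
The two coefficients belong to $L^2(t_1,t_2)$ and $L^1(t_1,t_2)$ respectively. For both choices of $H$ we have $\varphi_h\to\varphi$ in $C([t_1,t'];L^2)\cap L^2(t_1,t';W^{1,2})$, so we may let $h\to0$. Formulas containing $\partial_tv$ are understood in this integrated sense.

\subsection{A weighted energy estimate}
Set $c_o:=3^{-(N+2s)}C_o$ and $\Gamma:=6^{N+2s}C_1$. Then
\begin{equation}\label{Eq:kernel}
a(x,y,t)|x-y|^{-N-2s}\ge c_o\,\omega(y)\qquad\text{for }x\in K_2,\ y\in\rn.
\end{equation}
Let $\zeta:\rn\times[t_1,t_2]\to[0,1]$ be $1$-Lipschitz in $x$ and in $t$, and zero for $|x|\ge\frac32$. We consider functions $v$ such that
\begin{equation}\label{Eq:H}
\LL v\le c_o\int v_-\omega\dd x\quad\text{on }[t_1,t_2],\qquad \zeta v\le0\quad\text{at }t=t_1.
\end{equation}
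For $k>0$ define
\[
m(t):=\int v_+\omega\dd x,\qquad z:=\zeta^\beta v_+,\qquad w:=\Big(z-k-\Gamma\int_{t_1}^tm\dd\tau\Big)_+,\qquad A_k:=\{w>0\}.
\]
On $A_k$ we have $\zeta>0$, $|x|<\frac32$ and $z/\zeta\le v$.

\begin{proposition}\label{Prop:energy}
If $v$ satisfies \eqref{Eq:H}, then for every $k>0$,
\[
\|w\|_{L^r(A_k)}\le\gm\|z/\zeta\|_{L^2(A_k)}<\infty.
\]
\end{proposition}

\begin{proof}
Put $\phi=\zeta^\beta$ and test with $\varphi=\phi w$. As $k>0$, we may replace $z$ by $\phi v$ in the definition of $w$. Let $X(t)$ be the $L^2$ norm of $z/\zeta$ over the slice of $A_k$ at time $t$.

\emph{Step 1: time derivative and drift.} We have
\[
\varphi\,(\partial_tv+b\cdot\nabla v)=\tfrac12\partial_tw^2+\Gamma mw+\tfrac12b\cdot\nabla w^2-wv\,(\partial_t\phi+b\cdot\nabla\phi).
\]
On $A_k$, both $v|\partial_t\phi|$ and $v|\nabla\phi|$ are at most $\beta z/\zeta$, and $w\le z/\zeta$. Hence \eqref{Eq:div}, H\"older's inequality with exponents $q,p,2$, and \eqref{Eq:sob} give
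\begin{equation}\label{Eq:s1}
\int\varphi\,(\partial_tv+b\cdot\nabla v)\dd x\ge\frac12\frac{\mathrm d}{\mathrm dt}\|w\|_{L^2}^2+\Gamma m\int w\dd x-\beta X^2-\gm[w]_sX.
\end{equation}

\emph{Step 2: the negative part.} Since $\varphi v_-=0$, symmetry and \eqref{Eq:kernel} give
\begin{equation}\label{Eq:s2}
-\EE(v_-,\varphi)=\iint a\,\frac{\varphi(x)v_-(y)}{|x-y|^{N+2s}}\dd x\dd y\ge c_o\int v_-\omega\dd x\int\varphi\dd x.
\end{equation}
This cancels the source term in \eqref{Eq:H}.

\emph{Step 3: the positive part.} We claim that
\begin{equation}\label{Eq:s3}
\EE(v_+,\varphi)\ge\frac{C_o}4[w]_s^2-\Gamma m\int w\dd x-\gm X^2.
\end{equation}
Fix $t$, indicate the values of $\zeta,\phi,z,w,\varphi$ at $x$ and $y$ by subscripts $1$ and $2$, and put
\[
D:=(v_+(x)-v_+(y))(\varphi_1-\varphi_2).
\]

Suppose first that $|x-y|\ge\frac12\max\{\zeta_1,\zeta_2\}$. Expanding $D$ and using $z\ge w\ge0$, we find
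\begin{equation}\label{Eq:far}
D\ge(w_1-w_2)^2-\varphi_1v_+(y)-\varphi_2v_+(x).
\end{equation}
If $\zeta_1>0$, then $1+|y|\le\frac52+|x-y|\le6|x-y|/\zeta_1$. Since $\beta>N+2s$, it follows that
\[
\phi_1|x-y|^{-N-2s}\le6^{N+2s}\omega(y).
\]
By symmetry, the last two terms in \eqref{Eq:far} together contribute at least $-\Gamma m\int w\dd x$ to $\EE(v_+,\varphi)$.

Suppose next that $|x-y|<\frac12\max\{\zeta_1,\zeta_2\}$. As $\zeta$ is $1$-Lipschitz, $\zeta_1$ and $\zeta_2$ are within a factor $2$ of each other and both exceed $|x-y|$. Thus $\lambda:=\phi_1/\phi_2$ satisfies
\[
|1-\lambda|,\ |1-\lambda^{-1}|\le\mu:=\gm\,\frac{|x-y|}{\zeta_1}.
\]
By symmetry we may assume $z_1\ge z_2$. We may also assume $w_1>0$, since otherwise $w_1=w_2=D=0$. Let $d:=w_1-w_2$. Then
\[
z_1-z_2\ge d\ge0,\qquad w_2(z_1-z_2)=w_2d,\qquad w_2\le z_2\le z_1.
\]
Therefore
\begin{align*}
D&=(z_1-\lambda z_2)(w_1-\lambda^{-1}w_2)=\big(z_1-z_2+(1-\lambda)z_2\big)\big(d+(1-\lambda^{-1})w_2\big)\\
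&\ge d^2-2\mu z_1d-\mu^2z_1^2\ge\tfrac12d^2-3\mu^2z_1^2.
\end{align*}
The error term occurs only for $(x,t)\in A_k$, and
\[
\int_{|x-y|<\zeta_1}\frac{\mu^2}{|x-y|^{N+2s}}\dd y\le\gm\zeta_1^{-2s}\le\gm\zeta_1^{-2}.
\]
Its contribution is thus at least $-\gm X^2$. This proves \eqref{Eq:s3}.

\emph{Step 4: conclusion.} Add \eqref{Eq:s1}--\eqref{Eq:s3}. The terms $\Gamma m\int w\dd x$ cancel, and Young's inequality absorbs $\gm[w]_sX$. Since $w(\cdot,t_1)=0$, we obtain
\[
\sup_{t_1\le t\le t_2}\|w\|_{L^2}^2+\int_{t_1}^{t_2}[w]_s^2\dd t\le\gm\int_{t_1}^{t_2}X^2\dd t=\gm\|z/\zeta\|_{L^2(A_k)}^2.
\]
The right-hand side is finite because $z/\zeta\le v$ on $A_k$. Finally, H\"older's inequality and \eqref{Eq:sob} give $\int w^r\dd x\le\|w\|_{L^2}^{r-2}\|w\|_{L^p}^2\le\gm\|w\|_{L^2}^{r-2}[w]_s^2$. Integration in time completes the proof.
\end{proof}

\section{Preparatory material}\label{S:prelim}

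The following bound is the source of all the pointwise estimates. Its constant does not depend on $t_2-t_1$.

\begin{proposition}\label{Prop:main}
If $v$ satisfies \eqref{Eq:H}, then
\[
\zeta^\beta v(\cdot,t_2)\le\gm\int_{t_1}^{t_2}\int v_+\omega\dd x\dd t\qquad\text{a.e. in }K_{3/2}.
\]
\end{proposition}

\begin{proof}
There is nothing to prove if $v_+=0$. Otherwise, since \eqref{Eq:H} is invariant under multiplication by positive constants, we may normalize $\int_{t_1}^{t_2}m\dd t=\varepsilon$. Here $\varepsilon\le1/\Gamma$ will be chosen in terms of the data. It suffices to show that $z\le3$ almost everywhere, because this extends to $t=t_2$ by continuity in $L^2$.

Let $k\in[1,2]$. On $A_k$ we have $z\le w+3$ and $1\le\zeta^{-\beta}\le v$. Since $\omega$ is bounded below on $K_{3/2}$,
\[
|A_k|\le\iint_{A_k}\zeta^{-\beta}\dd x\dd t\le\iint_{A_k}v\dd x\dd t\le\gm\varepsilon.
\]
Proposition~\ref{Prop:energy} and H\"older's inequality, with the exponents in \eqref{Eq:theta}, now give
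\begin{align*}
\|w\|_{L^r(A_k)}&\le\gm\|z\|_{L^r(A_k)}\|1/\zeta\|_{L^\beta(A_k)}|A_k|^\theta\\
&\le\gm\varepsilon^{\frac1\beta}\big(\|w\|_{L^r(A_k)}+3|A_k|^{\frac1r}\big)|A_k|^\theta.
\end{align*}
Take $\varepsilon$ so small that $|A_k|\le1$ and $\gm\varepsilon^{1/\beta}\le\frac12$. As $\|w\|_{L^r(A_k)}$ is finite, we get $\|w\|_{L^r(A_k)}\le3|A_k|^{\frac1r+\theta}$, and so
\[
F(k):=\iint_{A_k}w\dd x\dd t\le\|w\|_{L^r(A_k)}|A_k|^{1-\frac1r}\le3|A_k|^{1+\theta}.
\]
On the other hand, $F(k)=\int_k^\infty|A_\kappa|\dd\kappa$. Thus $F$ is Lipschitz and non-increasing on $[1,2]$, and
\[
-F'=|A_k|\ge\tfrac13F^{\frac1{1+\theta}}\qquad\text{a.e. in }[1,2].
\]
Put $\alpha=\theta/(1+\theta)$. If $F(2)>0$, then $(F^\alpha)'\le-\alpha/3$ a.e. in $[1,2]$, whence $F(1)^\alpha\ge\alpha/3$. But $F(1)\le\iint_{A_1}v\dd x\dd t\le\gm\varepsilon$, so this is impossible for small $\varepsilon$. Therefore $F(2)=0$, which gives $z\le2+\Gamma\varepsilon\le3$.
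\end{proof}

\section{Nonlocal parabolic weak Harnack estimates}\label{S:WH}

In this section $u\ge0$ is a super-solution, and we write
\[
\mathsf m(t):=\int u(x,t)\,\omega(x)\dd x,\qquad W:=\int\omega\dd x.
\]

\subsection{Proof of Theorem~\ref{Thm:WH}}
Let $0<t_1<t\le T$ with $t-t_1\le1$, and put $M=\int_{t_1}^t\mathsf m\dd\tau$. Let $\ell$ solve
\[
\ell'=c_o(\mathsf m-W\ell),\quad\ell(t_1)=0,\qquad\text{that is,}\quad\ell(\tau)=c_o\int_{t_1}^\tau e^{-c_oW(\tau-\xi)}\mathsf m(\xi)\dd\xi.
\]
Then $0\le\ell\le c_oM$ on $[t_1,t]$, and $\ell(t)\ge c_oe^{-c_oW}M$. The function $v=\ell-u$ is non-positive at time $t_1$, and
\[
\LL v\le\ell'=c_o\int(u-\ell)\,\omega\dd x\le c_o\int v_-\omega\dd x.
\]
So \eqref{Eq:H} holds on $[t_1,t]$ with $\zeta=\zeta_o$. Since $u\ge0$, we have $v_+\le c_oM$, and Proposition~\ref{Prop:main} gives
\[
\ell(t)-u(\cdot,t)\le\gm(t-t_1)M\qquad\text{a.e. in }K_1.
\]
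Hence there are $c,\delta\in(0,1)$, depending only on the data, such that
\begin{equation}\label{Eq:short}
\essinf_{K_1}u(\cdot,t)\ge c\int_{t_1}^t\mathsf m\dd\tau\qquad\text{whenever }0<t_1<t\le T,\quad t-t_1\le\delta.
\end{equation}

It remains to remove the restriction on $t-t_1$. Suppose that \eqref{Eq:short} holds for $t-t_1\le j\delta/2$ with a constant $c_j>0$ in place of $c$, as it does for $j=2$. Let $\delta<t-t_1\le(j+1)\delta/2$. Since $\omega\ge\frac12$ in $K_1$,
\[
\mathsf m(\tau)\ge\tfrac12|K_1|\,c_j\int_{t_1}^{t-\delta}\mathsf m\dd\xi\qquad\text{for }t-\delta<\tau<t-\tfrac12\delta.
\]
Integrating in $\tau$, and then using \eqref{Eq:short} on $[t-\delta,t]$, we get
\[
\int_{t_1}^t\mathsf m\dd\tau\le\Big(1+\frac4{\delta|K_1|c_j}\Big)\int_{t-\delta}^t\mathsf m\dd\tau\le\frac1c\Big(1+\frac4{\delta|K_1|c_j}\Big)\essinf_{K_1}u(\cdot,t).
\]
This defines $c_{j+1}\in(0,c)$. After at most $\lceil2T/\delta\rceil$ steps, all $0<t_1<t\le T$ are covered. Letting $t_1\downarrow0$ finishes the proof. \qed

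\subsection{Proof of Theorem~\ref{Thm:slice}}\label{S:slice}
For $\varepsilon>0$ put $g=\sqrt{u+\varepsilon}$ and $\mathsf m_\varepsilon=\mathsf m+\varepsilon W$. We test the inequality $\LL(-u)\le0$ with $\varphi=\zeta_o^2/g$. If $g(x)>g(y)$, the Cauchy--Schwarz inequality gives
\[
\frac{\zeta_o^2(x)}{g(x)}\le\frac{\zeta_o^2(y)}{g(y)}+\frac{(\zeta_o(x)-\zeta_o(y))^2}{g(x)-g(y)}.
\]
Multiplying by $u(x)-u(y)=g^2(x)-g^2(y)$ and using symmetry, we obtain
\[
\EE(u,\varphi)\le C_1\int g(x)\int\frac{(\zeta_o(x)-\zeta_o(y))^2}{|x-y|^{N+2s}}\dd y\dd x\le\gm\int g\,\omega\dd x\le\gm\sqrt{\mathsf m_\varepsilon}.
\]
By \eqref{Eq:div}, \eqref{Eq:sob} and $q>2$, the drift term satisfies
\[
\int\varphi\,b\cdot\nabla u\dd x=-4\int g\,\zeta_o\,b\cdot\nabla\zeta_o\dd x\le\gm\|g\|_{L^2(K_2)}\le\gm\sqrt{\mathsf m_\varepsilon}.
\]
Since $\varphi\,\partial_tu=2\zeta_o^2\partial_tg$, it follows that for $t_1<t'<t$,
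\[
\int\zeta_o^2g(x,t_1)\dd x\le\int\zeta_o^2g(x,t')\dd x+\gm\int_{t_1}^t\sqrt{\mathsf m_\varepsilon}\dd\tau
\le\gm\sqrt{\mathsf m_\varepsilon(t')}+\gm\int_{t_1}^t\sqrt{\mathsf m_\varepsilon}\dd\tau.
\]
Average over $t'\in(t_1,t)$, use the Cauchy--Schwarz inequality, and let $\varepsilon\to0$. This gives
\[
\Big(\int_{K_1}\sqrt{u(x,t_1)}\dd x\Big)^2\le\frac{\gm(1+T)^2}{t-t_1}\int_{t_1}^t\mathsf m\dd\tau,
\]
and Theorem~\ref{Thm:WH} completes the proof. \qed

\section{Local boundedness and Harnack's inequality}\label{S:HI}

\subsection{Proof of Theorem~\ref{Thm:bd}}
For $t_1>0$, the sub-solution $v=u$ satisfies \eqref{Eq:H} on $[t_1,t]$ with $\zeta(x,\tau)=\min\{\zeta_o(x),\tau-t_1\}$. Since $\zeta(\cdot,t)\ge\frac12\min\{1,t-t_1\}$ in $K_1$, the claim follows from Proposition~\ref{Prop:main}. The case $t_1=0$ follows by letting $t_1\downarrow0$. \qed

\subsection{Proof of Theorems~\ref{Thm:HI} \& \ref{Thm:HI:2}}\label{S:HI-proof}
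Theorem~\ref{Thm:HI:2} is the combination of Theorem~\ref{Thm:WH} and Theorem~\ref{Thm:bd} with $t_1=0$.

Now assume \eqref{Eq:b:1}. If $K_{2\varrho}(x_o)\times(t_*,t_*+S\varrho^{2s}]\subset E_T$, then
\begin{equation}\label{Eq:scale}
\tilde u(x,t):=u(x_o+\varrho x,t_*+\varrho^{2s}t)
\end{equation}
solves an equation of the form \eqref{Eq:pde} in $K_2\times(0,S]$, with the same $C_o$ and $C_1$. Its drift $\varrho^{2s-1}b(x_o+\varrho x,t_*+\varrho^{2s}t)$ satisfies \eqref{Eq:b:2} with $C_3=2^{1-2s}|K_2|^{s/N}C_2$. Take $t_*=t_o-2\varrho^{2s}$ and $S=6$. For $1<t<2<t'<6$, Theorem~\ref{Thm:HI:2} gives
\[
\gm^{-1}\essup_{K_1}\tilde u(\cdot,t)\le\int_0^2\int\tilde u\,\omega\dd x\dd\tau\le\gm\essinf_{K_1}\tilde u(\cdot,t').
\]
In the original variables, this proves Theorem~\ref{Thm:HI}. \qed

\subsection{Further discussion}\label{S:discussion}
We record how the other estimates of \cite{Liao} mentioned in the introduction are recovered. Its Theorems~1.4 and~1.6 are immediate from Theorems~\ref{Thm:WH} and~\ref{Thm:bd} with $T=4$. Its Theorem~1.8 is the last display, with time shifted by $2$.

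For its Theorems~1.2 and~1.3, use \eqref{Eq:scale} with $t_*=t_o-(2\varrho)^{2s}$ and $S=2^{2s}+4^{2s}$. The mean value of $u$ over $K_\varrho(x_o)\times(t_o-\varrho^{2s},t_o)$ and the tail
\[
\int_{t_o-\varrho^{2s}}^{t_o}\int_{\rn\setminus K_\varrho(x_o)}\frac{u(x,t)}{|x-x_o|^{N+2s}}\dd x\dd t
\]
are both at most $\gm\int_0^{2^{2s}}\int\tilde u\,\omega\dd x\dd\tau$. By Theorem~\ref{Thm:WH}, they are at most $\gm u$ almost everywhere in $K_\varrho(x_o)\times(t_o,t_o+(4\varrho)^{2s}]$.

For its Theorem~1.1, use \eqref{Eq:scale} with $2\varrho$ in place of $\varrho$, with $t_*=t_o>0$ and $S=2\cdot4^{2s}$. Then apply Theorem~\ref{Thm:slice} for $t>\frac12 4^{2s}$, and let $t_1\downarrow0$ by continuity in $L^2_{\loc}$.

We have not reproved the $L^\varepsilon$ bound with explicit geometric constants in \cite[Theorem~1.5]{Liao}, which the present proof of Harnack's inequality does not need. Nor have we treated the H\"older estimate or the results on elliptic DeGiorgi classes in that paper.

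\end{document}
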